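\documentclass[twoside,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,mathtools,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Partitioning the residues modulo a prime into arithmetic
progressions with prescribed differences}}
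\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an integer $n\ge2$, let $p$ be a large prime, and let $d_1,\ldots,d_k$ be
nonzero residues modulo $p$ with $nk<p$. We prove that $\Z_p$ contains pairwise
disjoint $n$-term arithmetic progressions with differences $d_1,\ldots,d_k$,
provided that no value occurs more than $p/(\log p)^{C(n)}$ times. In
particular, if $p=nk+1$, then the nonzero residues can be partitioned into such
progressions. This extends the seating couples theorem of Preissmann and
Mischler from pairs to progressions of every fixed length. For $n\ge3$ some
bound on repetitions is necessary. Without any such bound, we prove that the
progressions exist whenever $nk\le(1-o(1))p$.
\end{abstract}

\section{Introduction}

Let $[k]=\{1,\ldots,k\}$, and let $\Z_p$ be the group of residues modulo a
prime $p$. An integer $n\ge2$ is fixed throughout, and a \emph{progression with
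difference $d$} is a set $\{x,x+d,\ldots,x+(n-1)d\}$. For a set $A$ and a
positive integer $h$, the $h$-fold sumset $A+\cdots+A$ is denoted by $hA$.

\begin{definition}
A list $d_1,\ldots,d_k$ of nonzero residues is \emph{packable} in $\Z_p$ if
there are pairwise disjoint progressions in $\Z_p$ with differences
$d_1,\ldots,d_k$. The \emph{multiplicity} of a residue is the number of times
it occurs in the list.
\end{definition}

A packable list satisfies $nk<p$. We ask when this counting condition is
sufficient. There is then no spare room, and the list may have any additive
structure or none.

Alon, D\k{e}bski, Grytczuk and Przyby\l{}o \cite{ADGP} studied the length
$M_k(n)$ of the shortest integer interval containing disjoint progressions with
differences $1,\ldots,k$. By packing almost all of them in a cyclic group, they
proved that $M_k(n)\le3nk$ for large $k$. Their conjecture that
$M_k(n)=(1+o(1))nk$ was proved by Mao, Wang, Wei and Yang \cite{MWWY}. Both
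results concern one particular list. Both rest on the semi-random method, which
needs unused space, and \cite{MWWY} closes by pointing to the need for a
rounding argument that would give exact tilings.

For pairs modulo a prime there is an answer that is exact and holds for every
list. The seating couples theorem of Preissmann and Mischler \cite{PM} says
that, for $n=2$, every list with $2k<p$ is packable. Karasev and Petrov
\cite{KP} gave further algebraic and topological proofs, and extended the
polynomial argument to translates of larger sets. For progressions their
theorem applies when $\lceil n^2/2\rceil k<p$, so it fills about a fraction
$2/n$ of the group. Our main theorem fills the whole group.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there are $C$ and $p_0$ such that the following holds for all
primes $p\ge p_0$. Every list of $k$ nonzero residues with $nk<p$ and with all
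multiplicities at most $p/(\log p)^C$ is packable in $\Z_p$. If
$k=\lfloor p/n\rfloor$, then the set of $p-nk$ uncovered residues may be
prescribed.
\end{theorem}

The hypothesis holds for every list of distinct differences. It also allows
lists with only polylogarithmically many values, and no expansion is required
of the Cayley graph that they generate. For arbitrary multiplicities, the
counting bound remains asymptotically sharp.

\begin{theorem}\label{thm:all}
For every $n\ge2$, every $\eps\in(0,1)$ and all sufficiently large primes $p$,
every list of $k$ nonzero residues with $nk\le(1-\eps)p$ is packable in $\Z_p$.
\end{theorem}

Lifting the initial terms to $[p]$ gives a consequence for intervals. Any list
of $k$ positive integers with maximum $h\le nk$ is the list of differences of
disjoint progressions in an interval of length $(1+o(1))nk+(n-1)h$. This is
asymptotically optimal whenever $h=o(k)$, although for the list $1,\ldots,k$ it
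is weaker than \cite{MWWY}.

In contrast with the case $n=2$, no statement for longer progressions can be
both exact and valid for all lists.

\begin{proposition}\label{prop:obstruction}
Let $p$ be a sufficiently large prime. If $n\ge3$, then the list
$1,\ldots,1,n$ of length $\lfloor p/n\rfloor$ is not packable. If $n\ge5$, then
there is a list that is not packable and satisfies $nk\le p-c\log p$, where
$c=c(n)>0$.
\end{proposition}

Thus the multiplicity bound in Theorem~\ref{thm:main} is best possible up to a
polylogarithmic factor.

The proof of Theorem~\ref{thm:main} has three steps. First, sliding a
progression one step along itself uncovers a point $x$ and covers $x+nd$. A
chain of such slides moves one point without changing the differences used. A
random-walk argument shows that, whatever the list, many disjoint chains
realize moves in one box of bounded rank and polylogarithmic size. Secondly,
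this box divides $\Z_p$ into small cells. We use vector balancing to give every
progression an approximate position, so that the errors in the cells do not
accumulate around the group, and we build an absorber for each cell. Finally,
the chains turn an approximate fractional tiling of the remaining points into
an exact one. We round it to a matching, and the absorbers take up what is
left.

The absorbers use the templates of Montgomery \cite{Mont}, and the way in which
they are assembled from two-point switches is modelled on the work of
M\"uyesser and Pokrovskiy \cite{MP} on groups. Correcting a fractional solution
by local moves is the idea of regularity boosting \cite{GKLO}. Bounded flows
between cells appear in the work of Marks and Unger \cite{MU} on
equidecompositions. As in \cite{MWWY}, we pass from weights to a hypergraph by
random sampling.

Logarithms are natural, and $p$ tends to infinity. Implied constants may depend
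on $n$, but not on $p$ or on the list.

\section{Auxiliary tools and chains of progressions}

In Sections 2--4 we use the parameters
\begin{gather*}
 \eps_0=\frac1{100(n+1)^2},\qquad s=\eps_0^{-2},\qquad
 L=\lceil\log p\rceil,\qquad T=L^{30},\qquad V=T^s,\\
 \theta=L^{-11},\qquad \rho=L^{-20},\qquad \gamma=\rho^{n+1},\qquad
 \eta=V^{-\eps_0/2}=L^{-1500(n+1)^2},
\end{gather*}
and we take $C=90s+1$. By appending distinct entries to the list, we may assume
that $k=\lfloor p/n\rfloor$. For each $d$, at most $k/V^3$ entries are then
equal to $\pm d$. Let $Z$ be the prescribed set of $p-nk<n$ residues. An index
$i\in[k]$ is called a \emph{bar}, and a progression with difference $d_i$ is a
\emph{position} of that bar. Changing the sign of $d_i$ does not change its
positions.

We need two standard tail bounds. If $X$ is a sum of independent variables with
values in $[0,b]$ and $\E X=\mu$, then
\begin{equation}\label{eq:conc}
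 |X-\mu|\le L\sqrt{b\mu}+bL^2
\end{equation}
with probability $1-e^{-\Omega(L^2)}$, by Bernstein's inequality. Suppose
instead that the summands are exposed one at a time and that their conditional
means always sum to at most $\mu$. Then $\E e^{X/b}\le e^{2\mu/b}$, so
\begin{equation}\label{eq:upper}
 X\le2\mu+bL^2
\end{equation}
with probability at least $1-e^{-L^2}$. Both bounds can therefore be applied to
$p^{O(1)}$ sums simultaneously.

The next statement is a special case of a theorem of Ehard, Glock and Joos.

\begin{theorem}[Theorem 1.2 of \cite{EGJ}]\label{thm:EGJ}
Let $\Delta$ be sufficiently large. Let $H$ be an $(n+1)$-uniform hypergraph
with degrees at most $\Delta$, pair codegrees at most $\Delta^{1/2}$, and at
most $\exp(\Delta^{\eps_0^2})$ edges. Given at most $\exp(\Delta^{\eps_0^2})$
functions $\omega:E(H)\to[0,n]$, there is a matching $M$ such that
$\omega(M)=(1\pm\Delta^{-\eps_0})\omega(E(H))/\Delta$ for each of them that
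satisfies $\omega(E(H))\ge n\Delta^{3/2}$.
\end{theorem}

\begin{theorem}[Lemma 10.7 of \cite{Mont}]\label{thm:template}
For every sufficiently large $m$ there is a bipartite graph of maximum degree
at most $100$, with classes $X$ and $Y\sqcup Y'$, where $|X|=3m$ and
$|Y|=|Y'|=2m$, such that there is a perfect matching between $X$ and
$Y\cup Y''$ for every $m$-subset $Y''$ of $Y'$.
\end{theorem}

We also use Haxell's theorem \cite{Hax}: if the vertices of a graph of maximum
degree at most $D$ are partitioned into classes of size at least $2D$, then
some independent set meets every class. Banaszczyk's theorem \cite{Ban} says
that vectors of Euclidean norm at most $1$ in $\R^m$ have a signed sum of
maximum norm $O(\sqrt{\log 2m})$. Repeated halving, in the manner of
\cite{LSV}, gives the following form of it.

\begin{lemma}\label{lem:round}
Let $v_1,\ldots,v_r:\Z_p\to\R^m$, where $r\le p$ and $m\le p^3$, and suppose
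that $\|v_j(a)\|_2\le1$ for all $j$ and $a$. Let $\bar v_j$ be the average of
$v_j$. There are $a_1,\ldots,a_r\in\Z_p$ with
$\|\sum_j(v_j(a_j)-\bar v_j)\|_\infty=O(L^2)$.
\end{lemma}

\begin{proof}
Choose $h$ with $p^2\le2^h<2p^2$, and give each $j$ the candidates
$1,\ldots,2^h$, read modulo $p$. The average of $v_j$ over them is
$\bar v_j+O(1/p)$. Split the candidates of each $j$ into two halves. Passing to
one half changes the average by $\pm u_j$, where $\|u_j\|_2\le1$. By
Banaszczyk's theorem, the halves can be chosen so that the sum of the averages
changes by $O(\sqrt L)$ in each coordinate. After $h=O(L)$ rounds, one
candidate remains for each $j$.
\end{proof}

A \emph{chain} of length $\ell$ is a sequence of $\ell$ distinct bars, with
suitably signed differences $e_1,\ldots,e_\ell$, such that the residues
\begin{equation}\label{eq:chain}
 z_0=0,\qquad z_{(j-1)n+t}=z_{(j-1)n}+te_j\qquad(j\in[\ell],\ t\in[n])
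\end{equation}
are distinct. Its \emph{type} is $b=z_{n\ell}$, and $z_1,\ldots,z_{n\ell-1}$
are its \emph{inner points}. When the chain is \emph{placed at $v$ in state}
$\sigma\in\{0,1\}$, its $j$th bar occupies
\[
 \{v+z_u:(j-1)n+\sigma\le u<jn+\sigma\}.
\]
Both states cover the translated inner points. In addition, state $0$ covers
$v$, and state $1$ covers $v+b$.

\begin{proposition}\label{prop:chains}
There are $g_1,\ldots,g_{30s}\in\Z_p$ such that the $V$ sums $\sum_i m_ig_i$
with $0\le m_i<L$ are distinct and the following holds. Put
\[
 A_j=\Bigl\{\sum_{30(j-1)<i\le30j}m_ig_i:\ |m_i|\le L\Bigr\}\qquad(j\in[s]).
\]
For every nonzero $b\in\bigcup_j41A_j$ there are $N=\lfloor p/(TL^9)\rfloor$
chains of type $b$ and length at most $2L^4$, and each residue is an inner
point of at most $p/V$ of them. No bar belongs to two of these chains, whether
of the same type or not.
\end{proposition}

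\begin{proof}
Let $e_1,e_2,\ldots$ be the differences of independent uniformly random bars,
with independent uniform signs. Write $S_j=e_1+\cdots+e_j$,
$f_j(x)=\Prob(S_j=x)$ and $\alpha_j=\max f_j$. The sequence $\alpha_j$ is
nonincreasing, $1/p\le\alpha_j\le V^{-3}$ for $j\ge1$, and
$\alpha_{2j}=f_{2j}(0)=\|f_j\|_2^2$ by symmetry and Cauchy--Schwarz.

Let $c>0$ be the largest number such that $\alpha_{2j}\le V^{-2}e^{-cj}$ for all
$j\in[L^4]$, and let equality hold at $j=h$. The case $j=L^4$ gives
$c\le L^{-3}$. Also $e^{ch}\ge V$, so $h\ge L^3$. Put $\ell=2h-2$. Then
$\alpha_{\ell+2}\le\alpha_\ell\le e^c\alpha_{\ell+2}$, and
$\alpha_j=O(V^{-2}e^{-cj/2})$ for every $j\in[\ell]$. Hence
\begin{equation}\label{eq:alpha}
 \alpha_{\ell-2}=O(\alpha_\ell),\qquad
 \alpha_i\alpha_j=O(V^{-2}\alpha_\ell)
 \quad(i,j\in[\ell],\ i+j\ge\ell-2).
\end{equation}

We first choose the $g_i$. The function
\[
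 \|x\|=\Bigl(1-\frac{f_\ell(x)}{\alpha_\ell}\Bigr)^{1/2}
      =\frac{\|f_{\ell/2}-f_{\ell/2}(\cdot+x)\|_2}{\sqrt{2\alpha_\ell}}
\]
is even and subadditive, and
$\E\|S_2\|^2=1-\alpha_{\ell+2}/\alpha_\ell\le L^{-3}$. By Markov's inequality
and $\alpha_2\le V^{-3}$, at least $V^3/2$ residues $g$ satisfy
$\|g/n\|^2\le2L^{-3}$. Choose the $g_i$ greedily among them. The required
distinctness forbids at most $(2L)^{30s}=O(V)$ values at each step. For
$b\in41A_j$, subadditivity gives $\|b/n\|=O(L^{-1/2})$, and therefore
\begin{equation}\label{eq:popular}
 \Prob(nS_\ell=b)\ge\alpha_\ell/2.
\end{equation}

Fix such a $b\ne0$, and define $z_0,\ldots,z_{n\ell}$ by \eqref{eq:chain}. We
claim that, for all $z$ and all $u<v$ with $(u,v)\ne(0,n\ell)$,
\begin{equation}\label{eq:spread}
 \Prob(z_v-z_u=z\mid nS_\ell=b)=O(V^{-2}).
\end{equation}
Write $z_v-z_u=\sum_jt_je_j$ with $0\le t_j\le n$, and put $I=\{j:t_j=n\}$ and
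$J=\{j:t_j=0\}$. At most two indices lie outside $I\cup J$. If $I$ and $J$ are
both nonempty, fix the steps outside $I\cup J$. The two equations then
prescribe the sums over $I$ and over $J$, so their joint probability is at most
$\alpha_{|I|}\alpha_{|J|}$. If $I$ is empty, then $z_v-z_u=z$ is a nontrivial
linear equation in at most two steps, and the joint probability is at most
$\alpha_1\alpha_{\ell-2}$. If $J$ is empty, the same applies to the equation
$\sum_j(n-t_j)e_j=b-z$. Now \eqref{eq:alpha} and \eqref{eq:popular} give
\eqref{eq:spread}. They also show that, under the same conditioning, each of
the $\ell$ bars lies in a given set of $\delta k$ bars with probability
$O(\delta)$, and that two given ones coincide with probability $O(1/k)$.

We choose the chains one at a time. There are $O(T)$ types, so $O(p/L^5)$ bars
are used altogether. When a chain of type $b$ is needed, forbid every residue
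that is already an inner point of at least $N/V$ chains of that type. There are
$O(L^4V)$ such residues. Sample $\ell$ bars conditioned on $nS_\ell=b$. The
probability of meeting a used bar, repeating a bar, repeating a point, or
having a forbidden inner point is
\[
 O(L^{-1}+L^8/k+L^8/V^2+L^8/V)=o(1).
\]
So a suitable chain exists at every step.
\end{proof}

Fix these chains, and change the signs of the $d_i$ to agree with them. Of the
other bars, call $\lfloor\gamma p\rfloor$ \emph{reserve} and the rest
\emph{ordinary}. At least $k/2$ bars are ordinary. A \emph{piece} is one of the
fixed chains, a reserve bar or an ordinary bar.

\section{From chains to absorbers}

Put $B=A_1+\cdots+A_s$. For bounded $h$ we have $|hA_j|=\Theta(T)$ and
$|hB|=\Theta(V)$. Two points are \emph{near} if their difference lies in
$100B$. Take a maximal family of disjoint translates of $B$. It gives a
partition of $\Z_p$ into \emph{cells} $K$, with centres $c_K$, such that
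\[
 c_K+B\subseteq K\subseteq c_K+2B.
\]
Two distinct cells are \emph{adjacent} if their centres differ by an element of
$5B$. This graph has bounded degree. Points that differ by an element of $B$
lie in equal or adjacent cells. Hence the cells of near points are at bounded
distance, and the graph is connected because $g_1$ generates $\Z_p$.

A \emph{flow} is an antisymmetric real function $\varphi$ on ordered pairs of
adjacent cells. We call $f:\Z_p\to\R$ \emph{$\delta$-balanced} if there is a
flow with $|\varphi|\le\delta V$ and
\[
 \sum_{x\in K}f(x)=\sum_{K'}\varphi(K,K')\qquad\text{for every cell }K.
\]
Routing along paths of bounded length proves the following fact about
\emph{local moves}. If $f'$ is obtained from $f$ by moving mass between near
points, and the mass moved from each cell is $O(\delta V)$, then $f'-f$ is
$O(\delta)$-balanced. The same holds if we bound instead the mass arriving in
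each cell.

We shall give every piece an \emph{anchor} $a\in\Z_p$. The \emph{home} of a
reserve or ordinary bar is its position starting at $a$. A bar in a chain has
one home for each state, namely its position when the chain is placed at $a$.
Points of homes are counted with multiplicity. The \emph{initial weights} give
weight $1/|4B|$ to each translate of a home by an element of $4B$; for a bar in
a chain, the weight is $1/(2|4B|)$ in each state. The \emph{load} of a point is
the total weight of the positions containing it.

\begin{lemma}\label{lem:anchors}
The anchors can be chosen so that the following hold.
\begin{enumerate}
\item If $\lambda$ is the initial load, then $\lambda-nk/p$ is $O(V^{-1/3})$ at
every point and is $O(V^{-1/3})$-balanced.
\item Every cell $K$ contains the anchors of $\Theta(V/(TL^9))$ chains of each
type, of $\Theta(V)$ ordinary bars and of $\Theta(\gamma V)$ reserve bars. The
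number $q_K$ of home points of reserve bars in $K$ is $\Theta(\gamma V)$.
\item For all $K$, $b$ and $z$, only $O(L^7)$ chains of type $b$ anchored in
$K$ have $z$ as an inner point. For all $K$ and $d$, only $O(L^7)$ bars of
difference $d$ have a home starting in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Root a spanning tree of the cell graph, and list the cells in depth-first
order. To a piece and a possible anchor associate the vector of its
contributions to the following quantities: $V^{1/2}\lambda(x)$ for each point
$x$, the total load on each dyadic interval of the list of cells, and all the
counts in (ii) and (iii). A piece has $O(L^4)$ home points and there are $O(L)$
dyadic levels, so this vector has Euclidean norm $O(L^5)$. By
Lemma~\ref{lem:round}, we can choose the anchors so that each quantity is within
$O(L^7)$ of its mean under uniform anchors.

This gives (ii) and the pointwise bound in (i). It gives (iii) because the
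means there are $O(1)$. Finally, the descendants of a cell form an interval of
the list, and hence a disjoint union of $O(L)$ dyadic intervals. The sum of
$\lambda-nk/p$ over them is therefore $O(L^8)$. Since the total sum is zero,
these sums define the required flow on the edges of the tree.
\end{proof}

Fix such anchors. Since $\lambda\le2$, every cell contains $O(V)$ home points.

We next join points by sequences of chains. A \emph{resource} is a point or a
piece. Consider a walk in $\Z_p$ with steps in $\bigcup_j41A_j$. To \emph{fill}
it, we independently place, for each nonzero step from $v$ to $v+b$, a
uniformly random chain of type $b$ anchored in the cell of $v$, at the point
$v$.

Let $x\ne y$ and $y-x\in40B$, and fix a representation $y-x=b_1+\cdots+b_s$
with $b_j\in40A_j$. The \emph{random connector} from $x$ to $y$ is obtained by
choosing independent uniform $u_j\in A_j$ and filling the walk from $x$ with
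steps
\[
 u_1,\ldots,u_s,\ b_1-u_1,\ldots,b_s-u_s.
\]
Its \emph{interior} consists of the intermediate points of the walk and the
inner points of the placed chains. It \emph{uses} its interior and its chains.
It is \emph{proper} if its chains are distinct and all the points just listed,
together with $x$ and $y$, are distinct. A proper connector with interior $I$
tiles $I\cup\{x\}$ when all its chains are in state $0$. It tiles $I\cup\{y\}$
when they are all in state $1$.

For a point $x$, take one walk starting at $x$ and one ending at $x$, each with
$s$ independent steps, the $j$th uniform in $41A_j$. Fill both, and let
$\pi_x(w,v)$ be the expected number of times that the chain $w$ is placed at
$v$. For a resource $z$, let $\pi_x(z)$ be the sum of $\pi_x(w,v)$ over the
placements that involve $z$, either as the chain $w$ or as one of its
translated points, endpoints included.

\begin{lemma}\label{lem:connect}
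The random connector from $x$ to $y$ has the following properties.
\begin{enumerate}
\item It uses any given resource with probability $O(1/T)$, and it is proper
with probability $1-o(1)$.
\item It places $w$ at $v$ with probability $O(\pi_x(w,v)+\pi_y(w,v))$.
\end{enumerate}
Moreover, $\pi_x(x)=O(1)$, $\pi_x(z)=O(1/T)$ for $z\ne x$, and
\begin{equation}\label{eq:pi}
 \sum_x\pi_x(w,v)=O(L^9/V),\qquad \sum_x\pi_x(z)=O(L^9).
\end{equation}
\end{lemma}

\begin{proof}
Every nonempty proper interval of the $2s$ steps contains exactly one of $u_j$
and $b_j-u_j$ for some $j$. Its sum therefore takes any given value with
probability $O(1/T)$. So the points of the walk are distinct with probability
$1-O(1/T)$, and a given point is an intermediate one with probability $O(1/T)$.
Condition on the walk. By Lemma~\ref{lem:anchors}, the chain on a given step is
a prescribed chain, or has a prescribed inner point, with probability
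$O(TL^{16}/V)=O(1/T)$. The chains are independent and have $O(L^4)$ points, so
(i) follows. The same argument gives the bounds on $\pi_x(z)$.

The first $s$ steps, and likewise the last $s$ steps, take any given values
with probability $O(T^{-s})$. This proves (ii).

Fix $w$ and $v$. In either walk defining $\pi_x$, the $j$th step equals the
type of $w$ with probability $O(1/T)$. Given all the steps, exactly one $x$
makes the $j$th step start at $v$, and $w$ is then chosen with probability
$O(TL^9/V)$. This gives the first sum in \eqref{eq:pi}. A chain is only placed
in the cell of its anchor, and there are $O(V)$ home points near any point.
Hence $O(V)$ placements involve a given resource, and the second sum follows.
\end{proof}

The next proposition provides the absorbers. For a function $\kappa$ and a set
$U$, we write $\kappa(U)=\sum_{z\in U}\kappa(z)$.

\begin{proposition}\label{prop:absorb}
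Let $\mathcal T$ be a family of at most $p^3$ nonnegative functions on the
resources, with values $O(1/T)$. There are pairwise disjoint sets $U_K$ of
resources, one for each cell, which contain no reserve bar and no point of $Z$,
and sets $P_K\subseteq U_K\cap(c_K+20B)$ with $|P_K|\ge q_K$, such that the
following hold.
\begin{enumerate}
\item For every $Q\subseteq P_K$ with $|Q|=q_K$, the bars of the pieces in
$U_K$ tile the points of $U_K\setminus Q$. In this tiling each piece is placed
at a point that differs from its anchor by an element of $22B$, and each chain
is in one of its two states.
\item With $U=\bigcup_KU_K$, every $\kappa\in\mathcal T$ satisfies
$\kappa(U\cup Z)=O(\theta(1+\|\kappa\|_1))$.
\item For every point $y$, at least $\gamma\rho^nV$ reserve bars $i$ have an
anchor $a$ in the cell of $y$ and satisfy $y+td_i\in P_{K_t}$ for all
$t\in[n-1]$, where $K_t$ is the cell of $a+td_i$.
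\item If $x_1,\ldots,x_n$ are distinct points and $K_t$ is equal or adjacent to
the cell of $x_t$, then $\Omega(\rho^nV)$ elements $u\in4B$ satisfy
$x_t+u\in P_{K_t}$ for all $t\in[n]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with a gadget that covers any one of a few given points. Let $K$ be a
cell and $S=\{x_1,\ldots,x_r\}\subseteq c_K+20B$, where $1\le r\le100$. Choose
a uniformly random ordinary bar $i$ anchored in $K$. For $t\in[n-1]$ and $j<r$,
take independent random connectors from $x_j+td_i$ to $x_{j+1}+td_i$. The
gadget \emph{uses} the bar $i$, the points $x_j+td_i$ with $j\in[r]$ and
$t\in[n-1]$, and the resources used by the connectors. It is \emph{proper} if
the connectors are proper and these $O(L^4)$ resources are distinct and lie
outside $S$.

For each $j$, a proper gadget tiles the points it uses together with $x_j$.
Indeed, start the bar $i$ at $x_j$, put the connectors before $x_j+td_i$ in
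state $0$, and put those after it in state $1$. By Lemma~\ref{lem:anchors},
$d_i$ takes any given value with probability $O(L^7/V)$.
Lemma~\ref{lem:connect}(i) then shows that the gadget is proper with
probability $1-o(1)$. Let $\kappa_{K,S}(z)$ be the probability that it is
proper and uses $z$. This function has values $O(1/T)$ and sum $O(L^4)$. Add
all these functions to $\mathcal T$.

By Lemma~\ref{lem:connect}(ii), $\kappa_{K,S}(z)=O(\sum_{x\in S}\psi_z(K,x))$,
where
\[
 \psi_z(K,x)=\E_i\Bigl[\one_{\{z=i\}}
   +\sum_{t=1}^{n-1}\bigl(\one_{\{z=x+td_i\}}+\pi_{x+td_i}(z)\bigr)\Bigr]
   =O(1/T).
\]
For a fixed point $x'$, the sum of $\Prob_i(x+td_i=x')$ over all $K$, all
$x\in c_K+20B$ and all $t$ is $O(1)$. To see this, note that a contributing
pair $(i,t)$ gives a home point near $x'$, determines $K$ and $x$, and
contributes $O(1/V)$. With \eqref{eq:pi}, we obtain
\begin{equation}\label{eq:psi}
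 \sum_K\sum_{x\in c_K+20B}\psi_z(K,x)=O(L^9).
\end{equation}

Next we choose the sets $P_K$. Each point lies in $O(1)$ of the sets $c_K+20B$.
Independently for each point $x$, give it at most one label, as follows. For
every $K$ with $x\in c_K+20B$, it becomes a \emph{port} of $K$ with probability
$\rho$ and a \emph{spare point} of $K$ with probability $4\rho$. Let $P_K$ be
the set of ports of $K$. By \eqref{eq:conc} and \eqref{eq:psi}, the following
hold with probability $1-o(1)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every cell has $\Theta(\rho V)$ ports and at least three times as many
spare points.
\item Every $\kappa\in\mathcal T$ has sum $O(\rho(1+\|\kappa\|_1))$ over the
labelled points and $Z$.
\item For every resource $z$, the sum of $\psi_z(K,x)$ over all $K$ and all
ports and spare points $x$ of $K$ is $O(\rho L^9)=O(\theta)$.
\end{enumerate}
Properties (iii) and (iv) also hold with probability $1-o(1)$. For (iii),
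Lemma~\ref{lem:anchors} lets us choose greedily $\Omega(\gamma V/L^7)$ reserve
bars anchored in the cell of $y$ whose sets $\{y+td_i:t\in[n-1]\}$ are
disjoint. They succeed independently, each with probability $\rho^{n-1}$. For
(iv), choose $\Omega(V)$ disjoint translates of $\{x_1,\ldots,x_n\}$ by
elements of $4B$. They succeed independently, each with probability $\rho^n$.
Fix a labelling with all these properties.

For each $K$, take the graph of Theorem~\ref{thm:template} with
$m=|P_K|\ge q_K$, and delete $m-q_K$ vertices of $Y'$. Identify $m$ of the
remaining vertices of $Y'$ with the ports of $K$. Identify the other $q_K$
vertices, and the vertices of $Y$, with distinct spare points of $K$. Each
vertex of $X$ now requires a gadget, with $S$ equal to its neighbourhood.

Choose all the required gadgets in turn. Sample each one conditioned on being
proper and on using no point of $Z$, no labelled point and no resource used
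earlier. Stop if this event has probability less than $1/2$. A labelled point
lies in at most $100$ of the sets $S$. By (c), the conditional probabilities of
using a given resource therefore sum to $O(\theta)$ over the whole process. One
gadget contributes $O(L^4/T)$ to the sum of any $\kappa\in\mathcal T$ over the
used resources. By \eqref{eq:upper}, with probability $1-o(1)$ this sum remains
$O(\theta(1+\|\kappa\|_1))$ for every $\kappa\in\mathcal T$. For
$\kappa=\kappa_{K,S}$ the bound is $O(L^{-7})$. Together with (b), this shows
that the process does not stop.

Let $U_K$ consist of the points identified with vertices of the graph for $K$
and the resources used by its gadgets. We have proved (ii). Given $Q$ as in
(i), exactly $m$ vertices of $Y'$ remain after its removal. Take the perfect
matching from Theorem~\ref{thm:template}, and let each gadget cover the point
matched to it. This proves (i).
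\end{proof}

\section{Fractional tilings, rounding and the proof of the main theorem}

We apply Proposition~\ref{prop:absorb} to three kinds of functions. The first
is $\one_K/V$, for each cell $K$. The second, for distinct $x$ and $y$ in equal
or adjacent cells, is the probability that the random connector from $x$ to $y$
uses a given resource. The third, for each point $y$, is the function
$\kappa_y$ whose value at a point $z\ne y$ is the total initial weight of the
positions containing both $y$ and $z$; it vanishes elsewhere. Such a position
has $O(1)$ possible differences and starting points, so
Lemma~\ref{lem:anchors} gives
\begin{equation}\label{eq:codeg}
 \kappa_y(z)=O(L^7/V),\qquad \|\kappa_y\|_1=O(1).
\end{equation}

Let $F$ be the set of points outside $U\cup Z$. The chains and ordinary bars
outside $U$ are the \emph{main} pieces, and their bars are the main bars. The
functions of the first kind show that
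\begin{equation}\label{eq:sparse}
 |K\setminus F|=O(\theta V)\qquad\text{for every cell }K.
\end{equation}
An error of this order would be too large for the absorbers, so we remove it at
the fractional level.

\begin{proposition}\label{prop:fractional}
There are weights in $[0,O(1/V)]$ on the translates of the homes of the main
bars by elements of $4B$ such that the load is exactly $\one_F$ and each main
bar has total weight $1$. For each main chain and each state, all bars of the
chain have the same total weight in that state, and this weight is $1/2+o(1)$.
\end{proposition}

\begin{proof}
Start with the initial weights of the main bars, and let $\lambda_1$ be their
load. Delete the positions that are not contained in $F$, and rescale so that
each bar recovers its total weight in each state. By \eqref{eq:sparse}, the
rescaling factors are $1+O(\theta)$. Let $\lambda_2$ be the new load, and put
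$f=\lambda_2-\one_F$. As functions on points,
\[
 f=(\lambda_2-\lambda_1)+\Bigl(\lambda-\frac{nk}p\Bigr)
   +\bigl(\one_U-(\lambda-\lambda_1)\bigr)+\Bigl(\one_Z-\frac{|Z|}p\Bigr).
\]
Each of the four terms is $O(\theta)$-balanced. The first arises from local
moves. The second is covered by Lemma~\ref{lem:anchors}. The fourth has sum
zero and bounded $\ell^1$-norm, so it can be routed along a spanning tree. For
the third, choose sets $Q_K\subseteq P_K$ of size $q_K$. Match the points of
$Q_K$ with the home points of reserve bars in $K$, and tile the other points of
$U$ by Proposition~\ref{prop:absorb}(i). The two ends of a chain differ by an
element of $41B$. Thus $\one_U$ is obtained from $\lambda-\lambda_1$ by local
moves, and \eqref{eq:sparse} bounds the mass arriving in each cell.

This also shows that the pieces that are not main have $O(\theta V)$ home
points in each cell, so $\lambda_1=1+O(\theta)$ everywhere. The deleted
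positions through a point $y\in F$ have weight at most
$\kappa_y(U\cup Z)=O(\theta)$. Hence $f=O(\theta)$ on $F$, while $f=0$ outside
$F$.

Let $\varphi$ be a flow showing that $f$ is $O(\theta)$-balanced. Write
$r^+=\max(r,0)$. For distinct $x\in K\cap F$ and $y\in K'\cap F$, put
\[
 \tau(x,y)=
 \begin{cases}
  (f(x)-f(y))^+/|K\cap F|,& K=K',\\
  \varphi(K,K')^+/(|K\cap F|\,|K'\cap F|),& K\text{ adjacent to }K',\\
  0,&\text{otherwise}.
 \end{cases}
\]
Then $\tau=O(\theta/V)$ and $f=\sum_{x,y}\tau(x,y)(\one_{\{x\}}-\one_{\{y\}})$.

For each pair with $\tau(x,y)>0$, condition the random connector from $x$ to
$y$ on being proper and using no resource in $U\cup Z$. This event has
probability $1-o(1)-O(\theta L^4)\ge1/2$. Let $\xi(w,v)$ be the sum, over all
these pairs, of $\tau(x,y)$ times the conditional probability that $w$ is
placed at $v$. Each point belongs to $O(V)$ pairs, so Lemma~\ref{lem:connect}
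gives
\[
 \xi(w,v)=O(\theta)\sum_x\pi_x(w,v)=O(L^{-2}/V).
\]
For each bar of $w$, with $w$ placed at $v$, transfer weight $\xi(w,v)$ from
its position in state $0$ to its position in state $1$. If $\xi(w,v)>0$, then
$w$ is main, $v$ lies in the cell of its anchor, and both positions lie in $F$.
The first of them thus has weight at least $1/(2|4B|)$, so no weight becomes
negative. Every bar of $w$ transfers the same total weight, which is
$O(L^{-2})$. Switching a connector changes the load by
$\one_{\{y\}}-\one_{\{x\}}$. The total change in the load is therefore $-f$,
as required.
\end{proof}

For a point $z$, let $R_z$ be the set of $y\in F$ such that $z=y+td_i$ for some
$t\in[n-1]$ and some reserve bar $i$ anchored in the cell of $y$. The pair
$(i,t)$ determines $y$ and gives a home point near $z$. Hence $|R_z|=O(V)$.

\begin{lemma}\label{lem:matching}
One can fix a state for each main chain and place some of the main bars
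disjointly in $F$ so that the following holds. Let $y_K$ be the number of
uncovered points of $K\cap F$, and let $u_K$ be the number of home points in
$K$ of unplaced main bars, in the fixed states. Then $y_K=O(\eta V)$, every
$R_z$ contains $O(\eta V)$ uncovered points, and there is an integer-valued
flow $\varphi=O(\eta V)$ such that
\begin{equation}\label{eq:flow}
 u_K-y_K=\sum_{K'}\varphi(K,K')\qquad\text{for every cell }K.
\end{equation}
\end{lemma}

\begin{proof}
When a home is translated by $u\in4B$, its point $x$ lands at $x+u$. We call
$x$ the \emph{origin} of that point, with one exception: the last point of a
chain in state $1$ has the anchor of the chain as its origin. Then the multiset
of origins of a chain is the same in both states, and every point lands near
its origin.

For a position $e$ of a bar in a given state, let $\omega_{K,K'}(e)$ count its
points that have their origin in $K$ and land in $K'$. Let $m(K,K')=O(V)$ be the
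sum of $\omega_{K,K'}$ with respect to the weights in
Proposition~\ref{prop:fractional}. Then $\sum_{K'}m(K,K')$ is the number of
origins of main bars in $K$, and $\sum_{K'}m(K',K)=|K\cap F|$.

Choose the states of the main chains independently, with probabilities equal to
their weights. Keep only the weights in the chosen states, rescaled so that
each bar has total weight $1$. One chain contributes $O(L^4/V)$ to any load and
$O(L^4)$ to any $m(K,K')$. By \eqref{eq:conc}, we may fix the states so that
all loads on $F$ are $1+O(V^{-1/3})$ and the new weighted sum of each
$\omega_{K,K'}$ is $m(K,K')+O(V^{2/3})$.

Form an $(n+1)$-uniform hypergraph $H$ whose vertices are the main bars and the
points of $F$. A bar together with one of its positions becomes an edge,
independently, with probability $V^{1/2}$ times its weight. Put
$\Delta=V^{1/2}+V^{1/3}$. The weights are at most a constant multiple of the
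initial ones, so \eqref{eq:codeg} shows that all pair codegrees have mean
$o(1)$. By \eqref{eq:conc}, with probability $1-o(1)$ all degrees are at most
$\Delta$ and all pair codegrees are $O(L^2)$.

Let $\omega$ be one of the functions $\omega_{K,K'}$ or $e\mapsto|e\cap R_z|$,
and let $\bar\omega=O(V)$ be its weighted sum. We may also assume that
$\omega(E(H))=V^{1/2}\bar\omega+O(LV^{3/4})$. Since
$\Delta^{\eps_0^2}\ge L^{15}$, Theorem~\ref{thm:EGJ} gives a matching $M$ with
\[
 \omega(M)=\bar\omega+O(\eta V)
\]
for all these functions. This estimate holds also when
$\omega(E(H))<n\Delta^{3/2}$, because $\omega(M)$ and $\bar\omega$ are then
both $O(V^{3/4})$. Place bars according to $M$. The assertion about $R_z$
follows at once.

Put $r(K,K')=m(K,K')-\omega_{K,K'}(M)$. This is $O(\eta V)$, and it vanishes
unless $K$ and $K'$ are at bounded distance. The number of origins of unplaced
bars in $K$ is $\sum_{K'}r(K,K')$, and $y_K=\sum_{K'}r(K',K)$. Both are
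$O(\eta V)$. Route each $r(K,K')$ along a shortest path, and then move the
origins of the unplaced bars to their home points by local moves. This gives a
real flow of size $O(\eta V)$ satisfying \eqref{eq:flow}. The left-hand sides
are integers, so the integrality theorem for flows completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the partial packing from Lemma~\ref{lem:matching}. We first cover the rest
of $F$. An \emph{option} for an uncovered point $y\in F$ is a reserve bar as in
Proposition~\ref{prop:absorb}(iii), placed so that it starts at $y$. Two options
conflict if they share a bar or a port. A given bar occurs in $O(\eta V)$
options, because $y$ lies in the cell of its anchor. A given port $z$ occurs in
$O(L^7\eta V)$ options. Indeed, there are $O(\eta V)$ choices of $y\in R_z$,
fewer than $n$ choices of the difference, and $O(L^7)$ choices of the bar.
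Since $L^7\eta=o(\gamma\rho^n)$, Haxell's theorem selects an option for each
uncovered point with no conflicts. Place these bars.

Each bar just placed uses one port of $K$ for each of its home points in $K$,
apart from its anchor. Assign every home point of every main or reserve bar
that is still unplaced to the cell containing it. The number of used ports of
$K$ plus the number of points assigned to $K$ is now $q_K-y_K+u_K$.

Whenever $\varphi(K,K')>0$, take $\varphi(K,K')$ anchors of unplaced reserve
bars in $K$ and reassign them to $K'$. There are
$\Theta(\gamma V)-O(\eta V)$ such anchors, so they can all be chosen distinct.
By \eqref{eq:flow}, the total for every cell $K$ becomes exactly $q_K$.

Now place the unplaced main and reserve bars one at a time. For each, translate
its home so that every point lands on an unused port of the cell to which it
was assigned. Proposition~\ref{prop:absorb}(iv) provides $\Omega(\rho^nV)$
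translates that land on ports of these cells. Only $O(\gamma V)=o(\rho^nV)$ of
them meet a used port, so a choice is always available.

At the end, $F$ is covered, and the used ports of each cell $K$ form a set
$Q_K\subseteq P_K$ of size $q_K$. By Proposition~\ref{prop:absorb}(i), the
pieces in $U_K$ tile the points of $U_K\setminus Q_K$. Every bar has now been
placed once, and the positions partition $\Z_p\setminus Z$.
\end{proof}

\section{Lists with frequent differences}

If one difference makes up a positive proportion of the list, the codegrees are
no longer small. There are only boundedly many such differences, however, and
we can give each of them its own region of the group. For the rare differences
we use Kahn's fractional form of Pippenger's theorem \cite{Kahn}. It says that
a hypergraph with edges of bounded size, carrying a fractional matching of total
weight $W$, has a matching of size $(1-o(1))W$ as the largest total weight of
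the edges through a pair of vertices tends to zero.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $\alpha=\eps/4$ and $\beta=\alpha^n/(8n^2)$, and let $k_d$ be the
multiplicity of $d$. Fix a sequence $1=\delta_0>\delta_1>\cdots$ in which each
term is sufficiently small in terms of $n$, $\eps$ and the previous term. For
some $j\le1/\beta$, at most $\beta p$ bars have a difference $d$ with
$\delta_{j+1}p<k_d\le\delta_jp$. Write $\delta=\delta_j$ and
$\delta'=\delta_{j+1}$. Call $d$ \emph{heavy} if $k_d>\delta p$ and \emph{light}
if $k_d\le\delta'p$. In this proof implied constants may depend on $n$, $\eps$
and $\delta$, but not on $\delta'$.

Let $\Lambda_r$ be the set of sums $\sum_dm_dd$ over the heavy $d$, with
$|m_d|\le r$. Since $|\Lambda_r|\le(2r+1)^{1/\delta}$, there is $r=O(1)$ with
$|\Lambda_{r+1}|\le(1+\alpha/(2n))|\Lambda_r|$. Put $\Lambda=\Lambda_r$.

Independently give each point a uniform priority in $[0,1]$ and a mark. The
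mark is a heavy value $d$ with probability $\mu_d=nk_d/((1-2\alpha)p)$, is $*$
with probability $\alpha$, and is $0$ with the remaining probability $\mu_0$.
If there are $k'$ light bars, then $nk\le(1-4\alpha)p$ gives
\begin{equation}\label{eq:mu}
 \mu_0\ge\alpha+nk'/p.
\end{equation}
The \emph{leader} of a point $y$ is the point of highest priority in
$y+\Lambda$, and the \emph{colour} of $y$ is the mark of its leader. The data at
one point affect $O(1)$ colours. By the bounded differences inequality, with
probability $1-o(1)$ all the counts of points, runs and progressions in the next
paragraph are within $p^{2/3}$ of their means.

For heavy $d$, the points $y$ and $y+d$ have different leaders with probability
at most $|\Lambda\triangle(\Lambda+d)|/|\Lambda|\le\alpha/n$. So there are
$\mu_dp+o(p)$ points of colour $d$, and they form at most
$\alpha\mu_dp/n+o(p)$ maximal runs with step $d$. Cutting the runs into
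progressions loses fewer than $n$ points from each. This covers at least
$(1-\alpha)\mu_dp-o(p)\ge nk_d$ points, so all bars of difference $d$ fit. Next,
for every $d\ne0$, at least $\alpha^np/2$ progressions with difference $d$ are
coloured $*$ throughout, because a progression has at most $n$ leaders.
Finally, call a light $d$ \emph{generic} if $td\notin2\Lambda$ for all
$t\in[n-1]$. The colours along a progression with such a difference are
independent, so $(\mu_0^n+o(1))p$ of these progressions are coloured $0$
throughout.

All but $O(\delta'p)$ light bars are generic. Give weight $1/(\mu_0^np)$ to
each position of a generic bar that is coloured $0$ throughout. Conditional on
$y$ having colour $0$, the load of $y$ has mean at most
$nk'/(\mu_0p)\le1-\alpha$, by \eqref{eq:mu}. Group its terms by their
differences. Each group is $O(\delta')$, and it is independent of all but $O(1)$
other groups. The variance of the load is therefore $O(\delta')$. Loads are
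$O(1)$, so Chebyshev's inequality shows that the expected total weight of the
positions through points of load greater than $1$ is $O(\delta'p)$.

Fix a colouring for which this weight is $O(\delta'p)$ and all the preceding
counts hold. Delete those positions and rescale by $1-o(1)$. We obtain a
fractional matching of total weight $k'-O(\delta'p)$ in the hypergraph on bars
and points. The weight through any pair of vertices is $O(\delta')$. If
$\delta'$ is small enough, Kahn's theorem places all but $\beta p$ light bars
on points of colour $0$.

At most $2\beta p$ bars remain. Place them greedily on points of colour $*$.
Each one blocks at most $n^2$ positions of any other bar, and
$2\beta n^2p<\alpha^np/2$, so this succeeds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Regard $\Z_p$ as a set of equally spaced points on a circle of length $p$. A
progression with difference $d<p/n$ spans an arc, which its terms divide into
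$n-1$ open \emph{gaps}. Each gap contains $d-1$ points. For $d=n$, none of
these points can be covered by a progression with difference $1$. Since
$(n-1)^2>n-1\ge p-n\lfloor p/n\rfloor$ for $n\ge3$, the first assertion follows.

For the second, let $j$ be maximal with $(2n)^{j+1}\le p$. Take $d_i=(2n)^i$
for $i\in[j]$, and let all other entries be $1$. We show that every packing
leaves at least $(n-4)j$ points uncovered. Let $W_i$ be the union of the arcs
spanned by the first $i$ progressions. The components of $W_{i-1}$ have length
less than $d_i$. If $c_i$ of them meet the $i$th arc, then $\sum_ic_i<j$, since
the number of components increases by $1-c_i$ at step $i$.

At most $2c_i$ gaps of the $i$th progression meet $W_{i-1}$. Suppose that one of
its other gaps contains a point of the $m$th progression, where $i<m\le j$.
That point lies in $W_i\setminus W_{i-1}$, so it determines the gap. It also
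lies in $W_{m-1}$, which holds for at most $c_m$ points of the $m$th
progression. Hence at least $(n-1)j-3j$ gaps contain no point of the first $j$
progressions. These gaps are disjoint. Each contains an uncovered point,
because $n$ does not divide $d_i-1$. Taking the least $k$ with $nk>p-(n-4)j$
completes the proof.
\end{proof}

Two questions are not settled here. For $n\ge5$, the spare room needed to pack
every list lies between $c\log p$ and $o(p)$, and we do not know its order. Nor
do we know whether Theorem~\ref{thm:main} holds when the multiplicities are
bounded only by a small constant times $p$.

Our exact result concerns $\Z_p$, and it does not decide when an integer
interval can be tiled. In the integers a slide moves a point by a multiple of
$n$, so it preserves residues modulo $n$. In $\Z_p$ these moves generate the
whole group. This is why the cell graph is connected, and why no congruence
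condition appears in Theorem~\ref{thm:main}.

\end{document}
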